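\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SE}{\mathrm{SE}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\logit}{logit}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Mallows permutations avoiding long patterns]{Limit shapes for Mallows permutations avoiding long patterns,\\ and a large deviation principle in the monotone case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We condition a Mallows permutation with parameter $\ee^{\beta/n}$ to avoid the skew sum of an increasing, a possibly empty decreasing, and an increasing permutation. Up to reversal, this covers all monotone patterns, all patterns of length $3$ and twelve patterns of length $4$. For every such pattern and every $\beta$, we prove convergence to an explicit permuton and compute the free energy. This extends the results of Budzinski, Dubach, F\'eray, Kammoun and Ma\"ida from length $3$ to arbitrary length. The limit is carried by one or several increasing curves and at most two segments of the antidiagonal. We also prove a large deviation principle for uniform permutations avoiding a monotone pattern of any length.
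\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
{\em Mallows permutations under a pattern constraint.}
Write $\Av_n(\alpha)$ for the set of permutations of size $n$ avoiding $\alpha$, and $\inv$ for the number of inversions. Given $\beta\in\mathbb R$, let $\tau_n^{\beta,\alpha}$ be the random element of $\Av_n(\alpha)$ with law
\[
\mathbb P(\tau_n^{\beta,\alpha}=\sigma)=\frac{\ee^{\beta\inv(\sigma)/n}}{Z_n^{\beta,\alpha}},
\qquad Z_n^{\beta,\alpha}=\sum_{\sigma\in\Av_n(\alpha)}\ee^{\beta\inv(\sigma)/n}.
\]
Without the constraint, the limit shape is due to Starr \cite{Starr}. The constrained model was introduced by Budzinski, Dubach, F\'eray, Kammoun and Ma\"ida \cite{BDFKM}. For $\alpha=231$ and $\alpha=321$, they proved large deviation principles (LDPs), and deduced the permuton limit of $\tau_n^{\beta,\alpha}$ and the free energy $\lim\frac1n\log Z_n^{\beta,\alpha}$; see also \cite[Example 4.6]{BFW}. We know of no such result for a longer pattern.
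\medskip

{\em Longer patterns.}
Let $I_k=12\cdots k$ and $J_k=k\cdots21$. The skew sum $\pi\ominus\pi'$ places the diagram of $\pi'$ to the south-east of that of $\pi$. Throughout the paper,
\begin{equation}\label{eq:alpha}
\alpha=\alpha(a,r,b):=I_{a+1}\ominus J_{r-1}\ominus I_{b+1},\qquad a,b\ge0,\quad r\ge1,\quad d:=a+r+b .
\end{equation}
Thus $231=\alpha(1,1,0)$, $321=\alpha(0,2,0)$, $3412=\alpha(1,1,1)$ and $J_{d+1}=\alpha(0,d,0)$. By a theorem of Backelin, West and Xin \cite{BWX}, $|\Av_n(\alpha)|$ depends only on $n$ and $d$.

Earlier probabilistic work on these classes concerns the uniform measure. For monotone patterns, Madras and Pehlivan \cite{MP} studied the probability of seeing one point far from the diagonal, and Hoffman, Rizzolo and Slivken \cite{HRS} found the fluctuations around the diagonal. For the whole family \eqref{eq:alpha}, Hohmeier and Slivken \cite{HS} proved convergence in distribution to the diagonal permuton. This corresponds to $\beta=0$ below.
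\medskip

{\em Contributions.}
We find the limit shape and the free energy for all the patterns \eqref{eq:alpha} and all $\beta$. For $\beta>0$, classes with the same enumeration have very different shapes, and the type of the shape is decided by the triangle inequalities between $a$, $r$ and $b$.

The method of \cite{BDFKM} uses bijections with Dyck paths under which $\inv$ is affine, and it ends with a convex optimization problem. We keep its plan (encode, estimate, optimize), but both of these features are lost for longer patterns. Our encoding has exponentially large fibres, $\inv$ is not constant on them, and the optimization problem has quadratic terms and ordering constraints that can be active.

\subsection{First main result: a large deviation principle for monotone patterns}
A permuton is a probability measure on $[0,1]^2$ with uniform marginals, and we use the weak topology. The permuton $\mu_\sigma$ of a permutation $\sigma$ is defined in Section~\ref{ssec:permutons}.

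\begin{thm}\label{thm:ldp}
Let $d\ge1$ and let $\sigma_n$ be uniform in $\Av_n(J_{d+1})$. Then $(\mu_{\sigma_n})$ satisfies an LDP at speed $n$ with good rate function
\[
H_d(\mu)=2\log d+\inf\sum_{i=1}^d\int_0^1\big(p_i\log p_i+q_i\log q_i\big).
\]
The infimum runs over the decompositions $\mu=\mu_1+\dots+\mu_d$ into measures with nondecreasing supports, $p_i$ and $q_i$ are the densities of the marginals of $\mu_i$, and $\inf\emptyset=\infty$.
\end{thm}

The case $d=2$ was proved in \cite{BDFKM}.

\subsection{Second main results: explicit limit shapes and free energies}\label{ssec:results}
We first define the shapes from which all limits are built. Call $(a,r,b)$ \emph{balanced} if $|a-b|\le r$ or $ab=0$. For such a triple, define functions $\theta$ and $\Lambda=\Lambda_{a,r,b}$ of $\ell\in\mathbb R$ by
\begin{equation}\label{eq:theta}
r\sinh\theta=(a-b)\sinh\ell,\qquad \Lambda=(a+b)\cosh\ell+r\cosh\theta .
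\end{equation}
Given $\beta>0$, we view $\ell,\theta,\Lambda$ as functions of $t\in[0,1]$ through $\ell=\beta(\frac12-t)$. Let $\gamma(t)=(x(t),y(t))$ be the curve from $(0,0)$ to $(1,1)$ with $\dot x=1+\tanh\theta$ and $\dot y=1-\tanh\theta$. Writing $\#$ for push-forward, set
\begin{multline}\label{eq:nu}
\nu_\beta^{a,r,b}:=\gamma_\#\Big(\frac{a\ee^{-|\ell+\theta|}+r+b\ee^{-|\ell-\theta|}}{\Lambda\cosh\theta}\,\dd t\Big)\\
+(x,1-x)_\#\Big(\frac{2a\sinh(\ell+\theta)}{\Lambda\cosh\theta}\mathbf 1_{t\le\frac12}\,\dd t\Big)
+(1-y,y)_\#\Big(\frac{2b\sinh(\ell-\theta)}{\Lambda\cosh\theta}\mathbf 1_{t\le\frac12}\,\dd t\Big).
\end{multline}
The densities are nonnegative because the triple is balanced. This permuton lives on $\gamma$ and on the antidiagonal. For example, $\nu_\beta^{0,1,0}$ is the diagonal permuton. For every $a\ge1$, $\nu_\beta^{a,a,0}$ is the limit found in \cite{BDFKM} for $231$, and $\nu_\beta^{0,a,a}$ is its transpose.

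Taking inverses preserves $\inv$ and exchanges $a$ and $b$, so we may assume $a\ge b$. In the statements below, the permutations of different sizes may be coupled arbitrarily.

\begin{thm}[One curve]\label{thm:one}
Let $\beta>0$, $a\ge b$ and $r<a+b$. Almost surely, $\tau_n^{\beta,\alpha}$ converges to $\nu_\beta^{a,r,b}$ if $r\ge a-b$, and to $\nu_\beta^{a,r+b,0}$ if $r<a-b$.
\end{thm}

Now let $r\ge a+b$. For $\ell>0$, let $\kappa(\ell)$ be the unique positive solution of
\begin{equation}\label{eq:kappa}
\artanh(a\kappa)+(r-a-b)\arsinh(\kappa/2)+\artanh(b\kappa)=\ell .
\end{equation}
With $\kappa=\kappa(\beta/2)$, form the following ordered list of \emph{blocks}:
\begin{itemize}
\item if $a\ge1$, one block of type $(a,a,0)$ and mass $\frac2\beta\artanh(a\kappa)$;
\item $r-a-b$ blocks of type $(0,1,0)$, each of mass $\frac2\beta\arsinh(\kappa/2)$;
\item if $b\ge1$, one block of type $(0,b,b)$ and mass $\frac2\beta\artanh(b\kappa)$.
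\end{itemize}
Let $\mathbf t_k$ and $m_k$, for $1\le k\le K$, be the types and the masses. Put $s_k=m_1+\dots+m_k$, so that $s_0=0$ and $s_K=1$, and put $\delta_k=\beta(1-s_{k-1}-s_k)$. The function
\[
\zeta_\beta(x):=\log\frac{\sinh(\beta x/2)}{\sinh(\beta(1-x)/2)}
\]
is an increasing bijection from $[0,1]$ to $[-\infty,\infty]$. Define homeomorphisms of the square by
\[
T_k(x,y):=\Big(\zeta_\beta^{-1}\big(\zeta_{\beta m_k}(x)-\delta_k/2\big),\ \zeta_\beta^{-1}\big(\zeta_{\beta m_k}(y)+\delta_k/2\big)\Big).
\]

\begin{thm}[Several curves]\label{thm:several}
Let $\beta>0$ and $r\ge a+b$. Almost surely, $\tau_n^{\beta,\alpha}$ converges to
\[
\sum_{k=1}^K m_k\,(T_k)_\#\,\nu_{\beta m_k}^{\mathbf t_k}.
\]
In particular, for $\alpha=J_{d+1}$ the limit gives mass $1/d$ to each of the $d$ curves
\[
\frac{\sinh(\beta y/2)}{\sinh(\beta(1-y)/2)}=\ee^{\beta(d+1-2k)/d}\,\frac{\sinh(\beta x/2)}{\sinh(\beta(1-x)/2)},\qquad 1\le k\le d .
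\]
\end{thm}

\begin{thm}[Free energy]\label{thm:Z}
Let $a\ge b$. For $\beta>0$,
\[
\lim_{n\to\infty}\frac1n\log Z_n^{\beta,\alpha}=F(\beta):=\frac4\beta\int_0^{\beta/2}\log\Lambda^\alpha(\ell)\,\dd\ell,
\qquad
\Lambda^\alpha(\ell):=\begin{cases}
\Lambda_{a,r+b,0}(\ell)&\text{if }r<a-b,\\
\Lambda_{a,r,b}(\ell)&\text{if }a-b\le r<a+b,\\
2\sinh(\ell)/\kappa(\ell)&\text{if }r\ge a+b.
\end{cases}
\]
For $\beta\le0$ the limit is $2\log d$, and $\tau_n^{\beta,\alpha}$ converges almost surely to the diagonal permuton.
\end{thm}

For $d=2$ we recover Theorems 6 and 7 and Proposition 8 of \cite{BDFKM}.

The proofs go as follows. An $\alpha$-avoiding permutation splits into a top part, $r$ increasing layers and a bottom part. We record only which rows and columns each part uses. The inversions inside the top part are bounded by an area, and we show that this bound can be approached without loss of entropy (Lemma~\ref{lem:fill}). In the resulting optimization problem the layers repel one another, while the top and bottom parts press on them. The key step is Lemma~\ref{lem:stick}: at an optimum, the first $\min(a,r)$ layers coincide, and so do the last $\min(b,r)$. The two groups merge into a single curve when $r<a+b$. After this step the problem can be solved exactly.

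\subsection{Comparing patterns of length 4}
For $d=3$ the results read as follows, with $\kappa$ given by \eqref{eq:kappa}.
\[
\begin{array}{c|c|c|l}
\alpha&(a,r,b)&\Lambda^\alpha(\ell)&\text{support of the limit for }\beta>0\\ \hline
4321&(0,3,0)&1+2\cosh(2\ell/3)&\text{three curves}\\
3421&(1,2,0)&2\sinh(\ell)/\kappa(\ell)&\text{two curves and a segment}\\
2341&(2,1,0)&2\cosh\ell+\sqrt{1+4\sinh^2\ell}&\text{one curve and a segment}\\
3412&(1,1,1)&1+2\cosh\ell&\text{both diagonals of the square}
\end{array}
\]
For $3412$, the proportion of the mass at abscissa $x$ that lies on the antidiagonal is $2\sinh|\ell|/(1+2\cosh\ell)$, where $\ell=\beta(\frac12-x)$.

\begin{rem}
Reversing a permutation reverses the forbidden pattern and changes $\beta$ into $-\beta$. With inverses and reversals, the table therefore covers the twelve patterns of the Wilf class of $1234$, including $2143$ (vexillary permutations). The Wilf classes of $1342$ and $1324$ are not treated here. When $a+b\ge1$ we prove the estimates needed for Theorems~\ref{thm:one}--\ref{thm:Z}, but not a full LDP.
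\end{rem}

\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:structure} describes the encoding. Section~\ref{sec:ld} contains the exponential estimates and the proof of Theorem~\ref{thm:ldp}. Section~\ref{sec:opt} solves the optimization problem and proves Theorems~\ref{thm:one}--\ref{thm:Z}. One lemma on measures is left to the appendix.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Permutons}\label{ssec:permutons}
For $p=(x,y)\in[0,1]^2$, let $\NW(p)=[0,x)\times(y,1]$ and $\SE(p)=(x,1]\times[0,y)$. Let $\mu$ be a finite measure on the square whose marginals have continuous distribution functions $A$ and $B$. Then
\begin{equation}\label{eq:quadrant}
A(x)-B(y)=\mu(\NW(p))-\mu(\SE(p)).
\end{equation}
The support of $\mu$ is nondecreasing if and only if $\mu(\NW(p))\mu(\SE(p))=0$ for all $p$. In that case $\mu$ is the image of Lebesgue measure on $[0,A(1)]$ under $(A^{-1},B^{-1})$, where $A^{-1}(z)=\min\{x:A(x)=z\}$.

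Put $\inv(\mu)=\int\mu(\NW(p))\,\mu(\dd p)$. This quantity and the masses of quadrants are weakly continuous on measures with atomless marginals. For $\sigma$ of size $n$, the permuton $\mu_\sigma$ spreads mass $1/n$ uniformly on the diagonal of each square $[\frac{i-1}n,\frac in]\times[\frac{\sigma(i)-1}n,\frac{\sigma(i)}n]$. Thus $\inv(\mu_\sigma)=\inv(\sigma)/n^2$.

\subsection{Boards and placements}
A \emph{partial permutation} is a subset of a grid $[n]^2$ with at most one point in each row and each column. An \emph{NW board} is a subset of the grid closed under moving north and west, and \emph{SE boards} are defined likewise. A \emph{placement} in a board is a partial permutation contained in it. It is \emph{full} if it meets every row and column of the grid. It \emph{avoids} a pattern if no occurrence of that pattern has its bounding rectangle inside the board. We use two published results.
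\begin{itemize}
\item[(BWX)] In every board, the full placements avoiding $I_k$ are as numerous as those avoiding $J_k$ \cite{BWX}.
\item[(R)] For $k\ge1$ we have $|\Av_n(J_{k+1})|^{1/n}\to k^2$ \cite{Regev}, and $|\Av_n(J_{k+1})|\le k^{2n}$ \cite[Chapter 4]{Bona}.
\end{itemize}
The bounding rectangle of a decreasing sequence of points of a board always lies in the board. Hence a board in $[m]^2$ has at most $k^{2m}$ full placements avoiding $I_{k+1}$.

The \emph{completion} of a partial permutation of $[n]^2$ with $k$ empty rows is the permutation of size $n$ obtained by erasing the empty rows and columns and appending $k$ fixed points. It preserves $\inv$, and it moves each coordinate by at most $k$. It preserves $\alpha$-avoidance, since $\alpha$ does not end with its maximum. For given $k$, its fibres have size at most $\binom nk^2$.

\subsection{Words and profiles}
We use the \emph{colours} $0,1,\dots,r+1$, with weights $w_0=a$, $w_1=\dots=w_r=1$ and $w_{r+1}=b$. Colours $1,\dots,r$ are called \emph{layers}. A colour of weight $0$ is never used: it appears in no word, and every function or measure attached to it is zero.

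A \emph{profile} is a family $P=(P_c)_c$ of pairs $P_c=(A_c,B_c)$ of nondecreasing functions on $[0,1]$ such that
\[
A_c(0)=B_c(0)=0,\qquad A_c(1)=B_c(1),\qquad \sum_cA_c(x)=\sum_cB_c(x)=x .
\]
These functions are $1$-Lipschitz, so profiles form a compact set for the uniform norm. We write
\[
D_c(x,y)=A_c(x)-B_c(y),\qquad
S(P)=\sum_c\int_0^1\Big(A_c'\log\frac{w_c}{A_c'}+B_c'\log\frac{w_c}{B_c'}\Big).
\]
The entropy $S$ is strictly concave. Its maximum $2\log d$ is attained at $A_c(x)=B_c(x)=w_cx/d$.

Let $u,v$ be words of length $n$ in the colours, with the same content. Their profile $P_{u,v}$ interpolates linearly between the values $A_c(k/n)=\frac1n|\{i\le k:u_i=c\}|$ and $B_c(k/n)=\frac1n|\{i\le k:v_i=c\}|$. Their weight is $w(u,v)=\prod_iw_{u_i}w_{v_i}$. Let $\mathcal W_n(P,\eta)$ be the set of such pairs with $\|P_{u,v}-P\|_\infty\le\eta$, and let $N_n(P,\eta)$ be its total weight.

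\begin{lem}\label{lem:words}
The entropy is upper semicontinuous. For every profile $P$ and every $\eta_0>0$,
\[
\lim_{\eta\to0}\limsup_{n\to\infty}\tfrac1n\log N_n(P,\eta)\le S(P)\le\liminf_{n\to\infty}\tfrac1n\log N_n(P,\eta_0).
\]
\end{lem}

\begin{proof}
Take $2n$ independent letters with law $(w_c/d)_c$. By Mogulskii's theorem \cite[Section 5.1]{DZ}, the counting functions of the two words satisfy an LDP for the uniform norm with good rate function $2\log d-S$. Only the condition on contents needs a comment. If the counting functions are within $\eta$ of $P$, the contents can be made equal by changing $O(\eta n)$ letters of $v$. This costs a factor $\ee^{o_\eta(1)n}$ in weight and multiplicity, and the new pair is in $\mathcal W_n(P,\eta_0)$ for small $\eta$.
\end{proof}

For two pairs of functions as above, put
\[
\omega\big((A,B),(\bar A,\bar B)\big)=\int A\,\dd\bar A-\int B\,\dd\bar B,
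\qquad\text{and let}\qquad\Omega(P)=\sum_{c<c'}\omega(P_c,P_{c'}).
\]
Integration by parts shows that the bilinear form $\omega$ is antisymmetric and that $\Omega$ is Lipschitz for the uniform norm.

\section{Permutations and permutons avoiding $\alpha$}\label{sec:structure}

\subsection{A decomposition of finite objects}
For a partial permutation $\pi$, let $W^+(\pi)$ be the NW board of cells lying strictly north-west of a whole occurrence of $J_{r-1}\ominus I_{b+1}$ in $\pi$. Let $W^-(\pi)$ be the SE board of cells lying strictly south-east of a whole occurrence of $J_r$. The next lemma is the board construction of \cite{BW,BWX}, applied from two corners as in \cite{HS}.

\begin{lem}\label{lem:decomp}
Taking the union is a bijection onto the $\alpha$-avoiding partial permutations, from the triples $(\sigma^+,\sigma^\circ,\sigma^-)$ of partial permutations with disjoint rows and columns such that
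\begin{itemize}
\item $\sigma^\circ$ avoids $J_{r+1}$;
\item $\sigma^-$ is an $I_{b+1}$-avoiding placement in $W^-(\sigma^\circ)$;
\item $\sigma^+$ is an $I_{a+1}$-avoiding placement in $W^+(\sigma^\circ\cup\sigma^-)$.
\end{itemize}
\end{lem}

\begin{proof}
Given a cell of $W^+(\pi)$, choose an occurrence south-east of it whose first point is as far right as possible. No point of this occurrence lies in $W^+(\pi)$. Hence deleting points of $\pi\cap W^+(\pi)$ does not change the board. It follows that $\pi$ has a unique decomposition $\sigma^+\sqcup\pi'$ with $\sigma^+\subset W^+(\pi')$ and $\pi'\cap W^+(\pi')=\emptyset$, namely $\sigma^+=\pi\cap W^+(\pi)$.

The condition $\pi'\cap W^+(\pi')=\emptyset$ says that $\pi'$ avoids $J_r\ominus I_{b+1}$. An occurrence of $I_{a+1}$ is the beginning of an occurrence of $\alpha$ exactly when its bounding rectangle lies in $W^+(\pi)$. So $\pi$ avoids $\alpha$ if and only if $\sigma^+$ avoids $I_{a+1}$ in $W^+(\pi')$. The same argument, rotated by a half-turn, decomposes $\pi'$ into $\sigma^\circ$ and $\sigma^-$.
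\end{proof}

Let $\sigma\in\Av_n(\alpha)$. Give colour $0$ to $\sigma^+$ and colour $r+1$ to $\sigma^-$. Colour each point of $\sigma^\circ$ by the length of the longest decreasing sequence of $\sigma^\circ$ ending at it. If $p$ is north-west of $q$, then $q\in\sigma^+$ implies $p\in\sigma^+$, and $p\in\sigma^-$ implies $q\in\sigma^-$. So the colour of $p$ is at most that of $q$, with equality only for the colours $0$ and $r+1$.

Reading the colours from left to right and from bottom to top gives two words $u$ and $v$. For $a=b=0$ this encoding is classical; see \cite{Bona,HRS}.

\begin{lem}\label{lem:fibre}
At most $w(u,v)$ elements of $\Av_n(\alpha)$ have the words $(u,v)$.
\end{lem}

\begin{proof}
The words determine $\sigma^\circ$, because each layer is increasing. Let $n_c$ be the number of letters $c$ in $u$. Then $\sigma^-$ is a full placement in the restriction of $W^-(\sigma^\circ)$ to the rows and columns of colour $r+1$, which leaves at most $b^{2n_{r+1}}$ choices. Once it is chosen, there are likewise at most $a^{2n_0}$ choices for $\sigma^+$.
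\end{proof}

\subsection{Coloured permutons and their inversions}
Let $\mathcal K$ be the set of tuples $\bmu=(\mu_0,\dots,\mu_{r+1})$ of measures whose sum $\mu$ is a permuton and which satisfy, for all $p$,
\begin{equation}\label{eq:ordered}
\mu_{c'}(\NW(p))\,\mu_c(\SE(p))=0\qquad\text{if }c<c'\text{ or }1\le c=c'\le r .
\end{equation}
This set is compact. The distribution functions of the marginals form a profile $P(\bmu)$, which depends continuously on $\bmu$. The colouring above turns $\mu_\sigma$ into an element $\bmu_\sigma$ of $\mathcal K$ with profile $P_{u,v}$.

Consider a profile $P$ and two nondecreasing functions $f^-\le f^+$ from $[0,1]$ to $[0,1]$, called \emph{fences}. The triple $(P,f^+,f^-)$ is \emph{admissible} if:
\begin{itemize}
\item[(A1)] for $1\le i<j\le r$, there is no point at which $D_i<0<D_j$;
\item[(A2)] for all $x$ and all $1\le i\le r$,
\[
D_i(x,f^+(x))\le0\le D_0(x,f^+(x)),\qquad D_{r+1}(x,f^-(x))\le0\le D_i(x,f^-(x)).
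\]
\end{itemize}
Its \emph{energy} is
\[
E(P,f^+,f^-)=\Omega(P)+\int D_0(x,f^+(x))\,\dd A_0(x)-\int D_{r+1}(x,f^-(x))\,\dd A_{r+1}(x),
\]
and we put $\Phi_\beta=S+\beta E$. Rotating the square by a half-turn and reversing the order of the colours exchanges $a$ with $b$ and exchanges the fences. It replaces $D_c(x,y)$ by $-D_{r+1-c}(1-x,1-y)$, and it preserves admissibility, $S$ and $E$. This is the symmetry that we invoke below to treat colour $r+1$.

\begin{lem}\label{lem:inv}
Let $\bmu\in\mathcal K$ and $P=P(\bmu)$. There are fences such that $(P,f^+,f^-)$ is admissible and
\[
\inv(\mu)=\Omega(P)+\inv(\mu_0)+\inv(\mu_{r+1})\le E(P,f^+,f^-).
\]
\end{lem}

\begin{proof}
For $c<c'$, equations \eqref{eq:quadrant} and \eqref{eq:ordered} give $\omega(P_c,P_{c'})=\int D_c\,\dd\mu_{c'}=\int\mu_c(\NW(p))\,\mu_{c'}(\dd p)$. By \eqref{eq:ordered}, the only other contributions to $\inv(\mu)$ are $\inv(\mu_0)$ and $\inv(\mu_{r+1})$. The same two equations give (A1).

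Let $f^+(x)$ be the least $y$ such that $\mu_c(\NW(x,y))=0$ for all $c\ge1$. Let $f^-(x)$ be the least $y$ such that $\mu_{r+1}(\NW(x,y))=0$. These are fences. Applying \eqref{eq:ordered} just below each of them, we get $\mu_0(\SE(x,f^+(x)))=0$, and $\mu_c(\SE(x,f^-(x)))=0$ for $c\le r$. Together with \eqref{eq:quadrant}, this gives (A2).

Since the fences have countably many jumps, $\mu_0$ is carried by $\{y\ge f^+(x)\}$ and $\mu_{r+1}$ by $\{y\le f^-(x)\}$. So $\mu_0(\NW(x,y))\le D_0(x,f^+(x))$ for $\mu_0$-almost every point, and $\mu_{r+1}(\SE(x,y))\le-D_{r+1}(x,f^-(x))$ for $\mu_{r+1}$-almost every point. Integrating gives the inequality.
\end{proof}

\section{Large deviation estimates for $\alpha$-avoiding permutations}\label{sec:ld}

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
For every $\beta$ and every nonempty closed set $\mathcal C\subset\mathcal K$,
\[
\limsup_{n\to\infty}\frac1n\log\sum_{\sigma\in\Av_n(\alpha):\ \bmu_\sigma\in\mathcal C}\ee^{\beta\inv(\sigma)/n}
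\le\max_{\bmu\in\mathcal C}\big(S(P(\bmu))+\beta\inv(\mu)\big).
\]
\end{prop}

\begin{proof}
The maximum exists by upper semicontinuity. Fix $\eps>0$. By Lemmas~\ref{lem:words} and~\ref{lem:fibre} and the continuity of $\inv$, each $\bmu\in\mathcal C$ has a neighbourhood contributing at most $\exp\big(n(S(P(\bmu))+\beta\inv(\mu)+\eps)\big)$ for large $n$. Finitely many of these neighbourhoods cover $\mathcal C$.
\end{proof}

\subsection{Separating the layers}
If we match equal letters of $u$ and $v$ in order, exponentially many pairs can give the same permutation. A small shift of each layer removes this problem. Given $\eps>0$ and $(\eps_1,\dots,\eps_r)\in(0,\eps)^r$, define a partial permutation $\sigma^\circ(u,v)$ as follows. For $1\le i\le r$ and $k\geq 1$, put a point of colour $i$ in the column of the $k$th letter $i$ of $u$ and the row of the $(k+\lfloor\eps_in\rfloor)$th letter $i$ of $v$, whenever both exist. As a union of $r$ increasing sequences, $\sigma^\circ(u,v)$ avoids $J_{r+1}$. We locate its points in the unit square by dividing coordinates by $n$.

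Fix a profile $P$. Let $\lambda_i$ be the image of Lebesgue measure on $[0,A_i(1)-\eps_i]$ under $z\mapsto(A_i^{-1}(z),B_i^{-1}(z+\eps_i))$, with $\lambda_i=0$ if this interval is empty. Give mass $1/n$ to each point of colour $i$. As $\eta\to0$ and $n\to\infty$, the resulting measure tends to $\lambda_i$, uniformly over $(u,v)\in\mathcal W_n(P,\eta)$. Indeed, the quantile functions converge at their continuity points.

\begin{lem}\label{lem:separate}
Fix $P$ and $\eps$. For almost every $(\eps_i)\in(0,\eps)^r$ there is a function $\chi:[0,1]^2\to\{1,\dots,r\}$ with the following property. For $\eta$ small, $n$ large and all $(u,v)\in\mathcal W_n(P,\eta)$, all but at most $\eps n$ points $p$ of $\sigma^\circ(u,v)$ have colour $\chi(p)$.
\end{lem}

\begin{proof}
A finite measure charges at most countably many level sets of $D_j$. So for almost every $(\eps_i)$ we have $\lambda_i(D_j=-\eps_j)=0$ whenever $i<j$. Choose $\xi>0$ with $\sum_{i<j}\lambda_i(|D_j+\eps_j|\le\xi)<\eps$. Let $\chi(p)$ be the largest $j$ such that $|D_j(p)+\eps_j|\le\xi$, or $1$ if there is none. For $\eta$ small and $n$ large, every point of colour $i$ satisfies this inequality with $j=i$. It is therefore misread only if it also satisfies it for some $j>i$. The portmanteau theorem bounds the number of such points by $\eps n$.
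\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
Here $a=b=0$ and $r=d$. Let $\mathcal K'\supset\mathcal K$ be the compact set of tuples of $d$ measures with nondecreasing supports whose sum is a permuton. Then $H_d(\mu)$ is the infimum of $2\log d-S$ over the tuples in $\mathcal K'$ with sum $\mu$, so its level sets are compact. The upper bound follows from (R) and Proposition~\ref{prop:upper} with $\beta=0$.

For the lower bound, take $\bmu\in\mathcal K'$ with profile $P$, and a neighbourhood $O$ of $\mu$. As $\eps\to0$ we have $\lambda_i\to\mu_i$. Choose in turn $\eps$ small, $(\eps_i)$ as in Lemma~\ref{lem:separate}, $\eta$ small and $n$ large. For every $(u,v)\in\mathcal W_n(P,\eta)$, the completion of $\sigma^\circ(u,v)$ then avoids $J_{d+1}$ and has its permuton in $O$. The partial permutation has at most $d\eps n$ empty rows, and it determines $(u,v)$ up to $O(\eps n)$ letters. So each permutation is obtained at most $\ee^{o_\eps(1)n}$ times. Lemma~\ref{lem:words} and (R) give $\liminf\frac1n\log\mathbb P(\mu_{\sigma_n}\in O)\ge S(P)-2\log d$.
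\end{proof}

\subsection{Placements with many inversions}
The next lemma shows that a board has almost $a^{2m}$ placements avoiding $I_{a+1}$ with almost the largest possible number of inversions. It uses the standard correspondence between placements and arc diagrams; see for instance \cite{deMier}.

\begin{lem}\label{lem:fill}
Let $a\ge1$ and $\eps\in(0,1)$, and let $m$ be large enough. Every NW board $W\subset[m]^2$ containing the diagonal has at least $a^{2m}\ee^{-\eps m}$ placements that avoid $I_{a+1}$, have at least $(1-\eps)m$ points, and have at least $|W|-m^2/2-3\eps m^2$ inversions.
\end{lem}

\begin{proof}
We first ignore inversions. By (R), choose $L$ with $|\Av_L(J_{a+1})|\ge a^{2L}\ee^{-\eps L/4}$. In an NW board of size $k\ge 2L$ containing the diagonal, keep the first $k'$ columns and the top $k'$ rows, where $k'=L\lfloor k/L\rfloor-L$. The new board contains all $k'/L$ diagonal squares of side $L$. It thus has at least $|\Av_L(J_{a+1})|^{k'/L}$ full placements avoiding $J_{a+1}$, and by (BWX) as many avoiding $I_{a+1}$. Hence there is $k_0$ such that, for $k\ge k_0$, every such board has at least $a^{2k}\ee^{-\eps k/2}$ placements avoiding $I_{a+1}$ with at least $(1-\eps/2)k$ points.

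Now follow the boundary of $W$ from the south-west corner to the north-east corner. Read each column as an opening letter and each row as a closing letter. This gives a Dyck word, and a cell lies in $W$ exactly when its column comes before its row. A placement becomes a set of arcs. Inversions are nested pairs of arcs, and occurrences of $I_{a+1}$ in the board are sets of $a+1$ pairwise crossing arcs.

A shortest Dyck factor of semilength at least $k_0$ has semilength at most $2k_0$. Indeed, it is either a shorter Dyck word enclosed in a pair of letters, or a concatenation of two shorter ones. Remove such a factor, and repeat on the remaining word until its semilength is less than $k_0$. Each removed piece is a Dyck word. Choose in each piece, independently, one of the placements found in the first paragraph.

Each piece was an interval when it was removed, so arcs from different pieces do not cross. The union therefore avoids $I_{a+1}$, and its number $\mathrm{cr}$ of crossings is at most $2k_0m$. For large $m$, the number of unions and their sizes are as claimed.

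Finally, let the union have $m'$ points, and let $W'$ be the restriction of $W$ to its rows and columns. Then $|W'|\ge|W|-2\eps m^2$. The rectangle spanned by two points has two other corners. Both lie in $W$ if the arcs nest or cross, and exactly one does otherwise. Hence $|W'|=\binom{m'+1}2+\inv+\mathrm{cr}$, which gives the bound on inversions.
\end{proof}

\subsection{The lower bound}
Call a profile \emph{regular} if $A_c'$ and $B_c'$ are bounded below by some $c_0>0$ for all colours in use, and if $(P,g_1,g_r)$ is admissible, where $g_i=B_i^{-1}\circ A_i$. Condition (A1) then means $g_1\ge\dots\ge g_r$.

\begin{prop}\label{prop:lower}
If $\beta\ge0$ and $P$ is regular, then $\liminf\frac1n\log Z_n^{\beta,\alpha}\ge\Phi_\beta(P,g_1,g_r)$.
\end{prop}

\begin{proof}
All constants depend only on $P$ and $\alpha$. Choose in turn $\eps$ small, $(\eps_i)$ as in Lemma~\ref{lem:separate} with $\eps_{i+1}<c_0\eps_i$, then $\eta<\eps$ small and $n$ large. Let $(u,v)\in\mathcal W_n(P,\eta)$ and $\sigma^\circ=\sigma^\circ(u,v)$.

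\emph{The boards.}
Layer $i$ is arbitrarily close, in Hausdorff distance, to the graph of $\tilde g_i=B_i^{-1}\circ(A_i+\eps_i)$. This function is defined at least on $[0,1-\eps/c_0]$, and $g_i+\eps_i\le\tilde g_i\le g_i+\eps_i/c_0$. Hence $\tilde g_i-\tilde g_{i+1}\ge\eps_i-\eps_{i+1}/c_0>0$. Every vertical strip of width $\eps$ over $[0,1-\eps/c_0]$ therefore contains an occurrence of $J_{r-1}\ominus I_{b+1}$, and so one of $J_r$. To find it, take one point in each of the first $r-1$ layers and $b+1$ points in the last, with close and increasing abscissas. As the $g_i$ are Lipschitz and fix $0$ and $1$, there is a constant $C$ such that
\[
W^+(\sigma^\circ)\supset\{y\ge g_1(x)+C\eps\},\qquad W^-(\sigma^\circ)\supset\{y\le g_r(x)-C\eps\}.
\]

\emph{The top and bottom parts.}
We choose first $\sigma^-$ in $W^-(\sigma^\circ)$, and then $\sigma^+$ in $W^+(\sigma^\circ\cup\sigma^-)\supset W^+(\sigma^\circ)$. The two steps are symmetric, so we describe the second, assuming $a\ge1$. Restrict the board to the rows and columns of colour $0$. The column at abscissa $x$ has rank $n(A_0(x)+O(\eps))$ among these columns, and it contains all rows of rank at least $n(B_0(g_1(x))+O(\eps))$. By (A2), $B_0\circ g_1\le A_0$. So deleting $O(\eps n)$ rightmost columns and as many lowest rows leaves a board $W$ containing the diagonal. Its size is $m=n(A_0(1)+O(\eps))$, and
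\[
|W|-\frac{m^2}2\ge n^2\Big(\int D_0(x,g_1(x))\,\dd A_0(x)-O(\eps)\Big).
\]
Let $\sigma^+$ be any of the placements provided by Lemma~\ref{lem:fill}.

\emph{Counting.}
Each pair $(u,v)$ yields at least $w(u,v)\ee^{-O(\eps)n}$ partial permutations with $O(\eps n)$ empty rows. They avoid $\alpha$ by Lemma~\ref{lem:decomp}. For two points $(x,y)$ and $(x',y')$ of colours $c<c'$, the indicator that they form an inversion is at least $\mathbf 1_{x<x'}-\mathbf 1_{y<y'}$. Summing, there are at least $n^2(\Omega(P)-O(\eps))$ inversions between different colours. In total there are at least $n^2(E(P,g_1,g_r)-O(\eps))$ inversions.

By Lemma~\ref{lem:decomp}, each partial permutation determines $(\sigma^+,\sigma^\circ,\sigma^-)$. By Lemma~\ref{lem:separate}, it then determines $(u,v)$ up to $O(\eps n)$ letters. Taking completions, we get
\[
Z_n^{\beta,\alpha}\ge N_n(P,\eta)\exp\big(n(\beta E(P,g_1,g_r)-o_\eps(1))\big).
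\]
Apply Lemma~\ref{lem:words} and let $\eps\to0$.
\end{proof}

\section{An optimization problem for profiles}\label{sec:opt}

Fix $\beta>0$ and $a\ge b$. The aim of this section is the following statement.

\begin{prop}\label{prop:opt}
The maximum of $\Phi_\beta$ over admissible triples is $F(\beta)$. All maximizers have the same profile $P^*$. This profile is regular, and $(P^*,g_1,g_r)$ is a maximizer.
\end{prop}

A maximizer exists. Indeed, by Helly's theorem a maximizing sequence has a subsequence along which the profiles converge uniformly and the fences converge pointwise. The limit is admissible. In the two integrals of $E$, the integrands converge in $L^1$ and the densities $A_c'$ converge weak-$*$ in $L^\infty$. So $E$ converges, while $S$ is upper semicontinuous.

We will also use an operation on admissible triples, called \emph{tightening}. Let $g(x)=\max\{y:D_1(x,y)\ge0\}$. Then $g\ge f^-$ and $D_1(x,g(x))=0$. Moreover $D_i(x,g(x))\le0$ for every layer $i$: this is clear if $g(x)=1$, and otherwise it follows from (A1) applied just above $g(x)$. So replacing $f^+$ by $\min(f^+,g)$ preserves admissibility and does not decrease $E$. Afterwards $D_1(x,f^+(x))=0$ for all $x$. By symmetry, we can also arrange that $D_r(x,f^-(x))=0$.

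\subsection{The outer layers stick together}

\begin{lem}\label{lem:stick}
At every maximizer, the first $\min(a,r)$ of the pairs $P_1,\dots,P_r$ are equal, and so are the last $\min(b,r)$.
\end{lem}

\begin{proof}
The argument does not use $a\ge b$, so by symmetry it suffices to prove the first claim. Suppose that $P_1=\dots=P_j\ne P_{j+1}$ with $j+1\le\min(a,r)$, and tighten $f^+$. Write $P_1=(A,B)$ and $m=A(1)$. For almost every $z\in[0,m]$, put
\[
\rho(z)=\frac{A_0'}{A'}\big(A^{-1}(z)\big),\qquad
\tilde\rho(z)=\frac{B_0'}{B'}\big(B^{-1}(z)\big),\qquad
\Delta(z)=-D_{j+1}\big(A^{-1}(z),B^{-1}(z)\big).
\]
The image of $\rho\,\dd z$ under $A^{-1}$ is at most $\dd A_0$, and that of $\tilde\rho\,\dd z$ under $B^{-1}$ is at most $\dd B_0$. In particular $\rho$ and $\tilde\rho$ are integrable. By antisymmetry, $\omega(P_1,P_{j+1})=\int_0^m\Delta$.
\smallskip

\emph{Step 1: $\rho\tilde\rho\ge a^2$ almost everywhere.}
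Let $Z\subset[0,m]$ be a Borel set, $\phi(z)=\Leb(Z\cap[0,z])$ and $N=(\phi\circ A,\phi\circ B)$. For $0<\eps<1$, replace $P_0$ by $P_0+\eps N$ and $P_1$ by $P_1-\eps N$. The sign of $D_1$ is unchanged, because $z-\eps\phi(z)$ is strictly increasing. The value of $D_0(x,f^+(x))$ is unchanged, because $A(x)=B(f^+(x))$. So the triple remains admissible.

Since $\omega(N,P_1)=\omega(N,N)=0$, the term $\Omega$ changes by $-\eps\,\omega(P_0,N)$. For all but countably many $z$ we have $f^+(A^{-1}(z))=B^{-1}(z)$. So the first integral in $E$ changes by
\[
\eps\int_ZD_0\big(A^{-1}(z),B^{-1}(z)\big)\,\dd z=\eps\,\omega(P_0,N).
\]
Thus $E$ is unchanged, and $S$ cannot increase. By concavity and monotone convergence, the right derivative of $S$ at $\eps=0$ is $\int_Z\log\big(a^2/(\rho\tilde\rho)\big)\in(-\infty,\infty]$. This is nonpositive for every $Z$, which proves the claim.
\smallskip

\emph{Step 2: mixing the layers improves $\Phi_\beta$.}
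Start again from the maximizer. For $0<\eps\le\frac1{j+1}$, put
\[
P_i^\eps=(1-\eps)P_1+\eps P_{j+1}\quad(1\le i\le j),\qquad P_{j+1}^\eps=j\eps P_1+(1-j\eps)P_{j+1},
\]
and keep the other colours. At every point, $D_1^\eps$ and $D_{j+1}^\eps$ lie between $D_1$ and $D_{j+1}$, and $D_{j+1}^\eps-D_1^\eps=(1-(j+1)\eps)(D_{j+1}-D_1)$. So (A1) and (A2) still hold. The sum of the first $j+1$ layers is unchanged, hence
\[
\Omega(P^\eps)-\Omega(P)=-j(j+1)\,\eps\int_0^m\Delta .
\]

Now tighten $f^+$ for the new profile. The energy increases by the $\dd A_0\otimes\dd B_0$ measure of the region between the old and new fences. This region contains $\{D_1>0>D_1^\eps\}$, so the gain is at least
\[
\iint_{[0,m]^2}\mathbf 1\Big\{0<z-z'<-\tfrac\eps{1-\eps}D_{j+1}\big(A^{-1}(z),B^{-1}(z')\big)\Big\}\,\rho(z)\tilde\rho(z')\,\dd z'\,\dd z .
\]
Almost every $z$ is a continuity point of $B^{-1}$ and a Lebesgue point of $\tilde\rho$. For such $z$, the inner integral divided by $\eps$ has lower limit at least $\rho(z)\tilde\rho(z)\Delta(z)_+$ as $\eps\to0$. Let $E^\eps$ be the new energy. By Fatou's lemma and Step 1,
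\[
\liminf_{\eps\to0}\frac{E^\eps-E}\eps\ge a^2\int_0^m\Delta_+-j(j+1)\int_0^m\Delta\ge0,
\]
since $j+1\le a$.

On the other hand, $S(P^\eps)$ is concave in $\eps$. At $\eps=\frac1{j+1}$ the first $j+1$ layers are replaced by their average, so $S(P^\eps)>S(P)$ by strict concavity. The right derivative of $S(P^\eps)$ at $0$ is therefore positive. Hence $\Phi_\beta$ increases for small $\eps$, a contradiction.
\end{proof}

\subsection{One curve}
In this subsection $(a,r,b)$ is any triple that is balanced or satisfies $r<a-b$. If it is not balanced, $\theta$, $\Lambda$ and $\gamma$ refer to the balanced triple $(a,r+b,0)$. We merge the layers into one colour $\circ$, and write $+$ and $-$ for the colours $0$ and $r+1$. Put $(w_+,w_\circ,w_-)=(a,r,b)$ and
\[
(\psi_+,\psi_\circ,\psi_-)=\begin{cases}(\ell,-\theta,-\ell)&\text{in the balanced case,}\\(\ell,-\theta,-\theta)&\text{otherwise.}\end{cases}
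\]
By \eqref{eq:theta}, in both cases $\sum_cw_c\ee^{\psi_c}=\sum_cw_c\ee^{-\psi_c}=\Lambda$.

\begin{lem}\label{lem:one}
Over admissible triples with $P_1=\dots=P_r$, the maximum of $\Phi_\beta$ is $\frac4\beta\int_0^{\beta/2}\log\Lambda(\ell)\,\dd\ell$. It is attained by only one profile. With $P_\circ=rP_1$ and $(x,y)=\gamma$, this profile is given by
\begin{equation}\label{eq:optimal}
\frac{\dd}{\dd t}A_c(x(t))=\frac{w_c\,\ee^{\psi_c+\theta}}{\Lambda\cosh\theta},\qquad
\frac{\dd}{\dd t}B_c(y(t))=\frac{w_c\,\ee^{-\psi_c-\theta}}{\Lambda\cosh\theta},\qquad c\in\{+,\circ,-\}.
\end{equation}
It is regular, the graph of $g_1$ is $\gamma$, and the maximum is attained with $f^+=f^-=g_1$.
\end{lem}

\begin{proof}
Take such a triple and tighten $f^+$. Then $D_\circ$ vanishes on the graph of $f^+$. We may therefore replace $f^-$ by $f^+$, which does not decrease $E$. Complete this graph by vertical segments into a path from $(0,0)$ to $(1,1)$, and parametrize it as $(x(t),y(t))$ with $x+y=2t$. Put
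\[
X_c=A_c\circ x,\qquad Y_c=B_c\circ y,\qquad h_c=X_c-Y_c,\qquad R_c=(X_c+Y_c)/2 .
\]
These functions are Lipschitz, $\sum_cR_c=t$, and each $h_c$ vanishes at $0$ and $1$. By (A2) and continuity, $h_\circ=0$ and $h_-\le0$.

Integration by parts gives $\omega(P_c,P_{c'})=\int h_c\,\dd R_{c'}-\int h_{c'}\,\dd R_c$. Since $\int h_c\,\dd h_c=0$, the two integrals in $E$ equal $\int h_+\dd R_+$ and $\int h_-\dd R_-$. Adding up,
\[
\beta E=\beta\int_0^1(h_+-h_-)\,\dd t=\int_0^1\ell\,\dd(h_+-h_-).
\]
By Jensen's inequality, for almost every $t$,
\begin{equation}\label{eq:gibbs}
\sum_c\dot X_c\log\frac{w_c\ee^{\psi_c}\dot x}{\dot X_c}\le\dot x\log\Lambda,\qquad
\sum_c\dot Y_c\log\frac{w_c\ee^{-\psi_c}\dot y}{\dot Y_c}\le\dot y\log\Lambda .
\end{equation}
The integrals of the left-hand sides add up to $S+\sum_c\int\psi_c\,\dd h_c$. Therefore
\[
S+\beta E+\int_0^1(\ell+\psi_-)\,\dd h_-\le2\int_0^1\log\Lambda\,\dd t=\frac4\beta\int_0^{\beta/2}\log\Lambda(\ell)\,\dd\ell .
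\]
In the balanced case the third term vanishes. Otherwise it equals $\int h_-\,\dd(\theta-\ell)$, and $\sinh\theta=k\sinh\ell$ with $k=a/(r+b)>1$. Then $\dd\theta/\dd\ell=(k^2+\sinh^2\theta)^{1/2}/\cosh\theta\ge1$. So $\theta-\ell$ is nonincreasing in $t$, and the third term is nonnegative. This proves the upper bound.

Equality in \eqref{eq:gibbs} forces $\dot X_c=\dot x\,w_c\ee^{\psi_c}/\Lambda$ and $\dot Y_c=\dot y\,w_c\ee^{-\psi_c}/\Lambda$. From $h_\circ=0$ we get $\dot x\,\ee^{-\theta}=\dot y\,\ee^\theta$. So the path is $\gamma$, and \eqref{eq:optimal} holds.

Conversely, $\ell$ and $\theta$ are odd about $t=\frac12$, so \eqref{eq:optimal} defines a profile. Its derivatives are continuous and positive, and
\begin{equation}\label{eq:h}
\dot h_c=\frac{2w_c\sinh(\psi_c+\theta)}{\Lambda\cosh\theta}.
\end{equation}
Thus $h_+$ and $-h_-$ are symmetric about $\frac12$ and nondecreasing on $[0,\frac12]$. They are nonnegative, so the profile is regular. In the unbalanced case $h_-=0$, so equality holds in both cases.
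\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:opt} when $r<a+b$]
Either $a\ge r$, or the first $a$ layers and the last $b$ layers overlap. By Lemma~\ref{lem:stick}, all layers of a maximizer are equal, and Lemma~\ref{lem:one} applies.
\end{proof}

\subsection{Several curves}
Split the colours of a profile $P$ into $K$ intervals. Let $Q_k=(U_k,V_k)$ be the sum of the $P_c$ over the $k$th interval, and let $m_k=U_k(1)$. We regard $Q=(Q_k)$ as a profile with $K$ colours of weight $1$. If $m_k>0$, the $k$th interval has an \emph{internal profile} $\hat P^k$, defined by
\[
A_c=m_k\,\hat A_c\circ(U_k/m_k),\qquad B_c=m_k\,\hat B_c\circ(V_k/m_k).
\]
Intervals of mass zero are ignored. The profile $Q$ and the internal profiles can be chosen freely, and they determine $P$. A change of variables gives
\begin{equation}\label{eq:chain}
S(P)=S(Q)+\sum_km_kS(\hat P^k),\qquad\Omega(P)=\Omega(Q)+\sum_km_k^2\,\Omega(\hat P^k).
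\end{equation}

Put $G(\ell)=\int_0^\ell\log(2\sinh z)\,\dd z$ and
\[
C_\beta(x,s)=-\frac1\beta\log\Big(1-\frac{(1-\ee^{-\beta x})(1-\ee^{-\beta s})}{1-\ee^{-\beta}}\Big).
\]
The functions $C_{\pm\beta}$ are the distribution functions of the limit shapes in \cite{Starr}. They are symmetric in $(x,s)$, and $C_{\pm\beta}(1,s)=s$. With $\logit p=\log\frac p{1-p}$, differentiation gives
\begin{equation}\label{eq:logit}
\logit\partial_xC_{\pm\beta}(x,s)=\zeta_\beta(s)\pm\beta(\tfrac12-x).
\end{equation}
The next proof cuts the problem into independent smaller ones, in the spirit of \cite{SW}. Its two-colour case is essentially the optimization done for $321$ in \cite{BDFKM}.

\begin{lem}\label{lem:outer}
Fix positive masses $m_1,\dots,m_K$ with partial sums $s_k$ and total $1$. Over profiles $Q$ with these masses, the maximum of $S+\beta\Omega$ is $\frac4\beta\big(G(\beta/2)-\sum_kG(\beta m_k/2)\big)$. It is attained only when
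\[
U_1+\dots+U_k=C_\beta(\cdot,s_k),\qquad V_1+\dots+V_k=C_{-\beta}(\cdot,s_k)\qquad\text{for all }k .
\]
\end{lem}

\begin{proof}
The case $K=1$ is trivial. Let $K=2$ and $s=m_1$. Then $\Omega=\int(U_1-V_1)=\int(\frac12-x)(U_1'-V_1')\,\dd x$. Add the constant $\zeta_\beta(s)\int(U_1'+V_1')$ to $S+\beta\Omega$. By \eqref{eq:logit}, the resulting strictly concave integrand is maximized at each $x$ by $U_1=C_\beta(\cdot,s)$ and $V_1=C_{-\beta}(\cdot,s)$. So this is the unique maximizer. Differentiating under the integral and using \eqref{eq:logit} again, we see that the maximal value has derivative $-2\zeta_\beta(s)$ in $s$. The claimed value has the same derivative, and both tend to $0$ with $s$.

For general $K$, fix any $1\le k<K$ and apply \eqref{eq:chain} to the intervals $\{1,\dots,k\}$ and $\{k+1,\dots,K\}$. The problem splits into a two-colour problem and two internal problems, with parameters $\beta s_k$ and $\beta(1-s_k)$. By induction the maximum is attained and has the stated value. Every maximizer solves the two-colour problem for this $k$, which gives the formulas.
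\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:opt} when $r\ge a+b$]
Take a maximizer and tighten both fences. Split the colours in use into $\{0,\dots,a\}$ (if $a\ge1$), the singletons $a+1,\dots,r-b$, and $\{r-b+1,\dots,r+1\}$ (if $b\ge1$). The $k$th internal profile is a profile for the type $\mathbf t_k$ of Section~\ref{ssec:results}. Its layers are equal by Lemma~\ref{lem:stick}. For now, $m_k$ denotes the mass of the $k$th interval.

If $a\ge1$ and $m_1>0$, take $z\mapsto V_1\big(f^+(U_1^{-1}(m_1z))\big)/m_1$ as both fences for $\hat P^1$. This triple is admissible, and the first integral in $E$ is $m_1^2$ times its internal version. The last interval is symmetric. By \eqref{eq:chain},
\[
\Phi_\beta=S(Q)+\beta\Omega(Q)+\sum_km_k\,\Phi_{\beta m_k}(\hat P^k).
\]
Lemmas~\ref{lem:one} and~\ref{lem:outer} now give
\begin{equation}\label{eq:masses}
\Phi_\beta\le\frac4\beta\Big(G(\beta/2)-\sum_k\int_0^{\beta m_k/2}\log\kappa_k(\ell)\,\dd\ell\Big),
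\qquad\kappa_k(\ell):=\frac{2\sinh\ell}{\Lambda_{\mathbf t_k}(\ell)} .
\end{equation}
For the three types, $\kappa_k(\ell)$ equals $\tanh(\ell)/a$, $2\sinh\ell$ and $\tanh(\ell)/b$. These functions increase strictly from $0$, so the bound is strictly concave in $(m_k)$. The masses of Section~\ref{ssec:results} are positive and make every $\kappa_k(\beta m_k/2)$ equal to $\kappa(\beta/2)$. They are therefore its unique maximizer on the simplex. Equation \eqref{eq:kappa} says that the inverse functions satisfy $\kappa^{-1}=\sum_k\kappa_k^{-1}$. So, for these masses,
\[
\sum_k\int_0^{\beta m_k/2}\log\kappa_k(\ell)\,\dd\ell=\int_0^{\kappa(\beta/2)}\log z\;\dd\kappa^{-1}(z)=\int_0^{\beta/2}\log\kappa(\ell)\,\dd\ell .
\]
Thus $\Phi_\beta\le F(\beta)$. Equality determines the masses, then $Q$, then the internal profiles. Let $P^*$ be the profile built from these data.

The bound ignored the order of layers in different blocks, so we must check that $P^*$ is regular. Its derivatives are continuous and positive by \eqref{eq:optimal} and \eqref{eq:logit}. Exchange $x$ and $s$ in \eqref{eq:logit} and integrate $\partial_sC_\beta$ over $[s_{k-1},s_k]$. This gives
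\[
\ee^{\beta U_k(x)}=\frac{1+\ee^{\zeta_\beta(x)+\delta_k/2+\beta m_k/2}}{1+\ee^{\zeta_\beta(x)+\delta_k/2-\beta m_k/2}} .
\]
Solving for $\zeta_\beta(x)$, and treating $V_k$ in the same way, we obtain
\begin{equation}\label{eq:Tk}
\zeta_{\beta m_k}\big(U_k(x)/m_k\big)=\zeta_\beta(x)+\delta_k/2,\qquad
\zeta_{\beta m_k}\big(V_k(y)/m_k\big)=\zeta_\beta(y)-\delta_k/2 .
\end{equation}
In other words, $T_k$ maps the internal coordinates of block $k$ to the original ones.

For the type $(a,a,0)$ and parameter $\beta$ we have $\theta=\ell$. Along $\gamma$ this gives $\ee^{\beta x}=(1+\ee^\beta)/(1+\ee^{2\ell})$ and $\ee^{\beta(1-y)}=(1+\ee^\beta)/(1+\ee^{-2\ell})$. So $\gamma$ has the equation $\ee^{\beta x}+\ee^{\beta(1-y)}=1+\ee^\beta$, which is equivalent to $\zeta_\beta(y)-\zeta_\beta(x)=-\beta$. For the type $(0,b,b)$ the curve is transposed. By \eqref{eq:Tk}, the layers of block $k$ therefore lie on the curve where $\zeta_\beta(y)-\zeta_\beta(x)$ equals
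\[
\delta_k-\beta m_k,\qquad\delta_k\qquad\text{or}\qquad\delta_k+\beta m_k,
\]
according to its type. This constant belongs to $[\beta(1-2s_k),\beta(1-2s_{k-1})]$, so it is nonincreasing in $k$. Hence $g_1\ge\dots\ge g_r$. The conditions on $D_0$ and $D_{r+1}$ in (A2) are inherited from the internal profiles. So $P^*$ is regular, and $(P^*,g_1,g_r)$ achieves equality in \eqref{eq:masses}.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorems~\ref{thm:one}, \ref{thm:several} and~\ref{thm:Z}]
Let $\beta>0$. Lemma~\ref{lem:inv} and Propositions~\ref{prop:upper}, \ref{prop:lower} and~\ref{prop:opt} give $\frac1n\log Z_n^{\beta,\alpha}\to F(\beta)$. Let $\mu^*$ be the claimed limit. We show below that every $\bmu\in\mathcal K$ with $S(P(\bmu))+\beta\inv(\mu)\ge F(\beta)$ has sum $\mu^*$. Proposition~\ref{prop:upper} then shows that the permuton of $\tau_n^{\beta,\alpha}$ lies outside a given neighbourhood of $\mu^*$ with exponentially small probability. The Borel--Cantelli lemma gives almost sure convergence.

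For such a $\bmu$, Lemma~\ref{lem:inv} and Proposition~\ref{prop:opt} give $P(\bmu)=P^*$ and $\inv(\mu)=E(P^*,g_1,g_r)$. Each layer $\mu_i$ is determined by its marginals, and its support is the graph of $g_i$. By \eqref{eq:ordered}, $\mu_0$ is carried by $\{y\ge g_1(x)\}$. Hence, $\mu_0$-almost everywhere,
\[
\mu_0(\NW(x,y))\le\mu_0(\NW(x,g_1(x)))=D_0(x,g_1(x)),
\]
and the symmetric inequality holds for $\mu_{r+1}$. By the identity in Lemma~\ref{lem:inv}, both must be equalities almost everywhere. Thus $\mu_0\otimes\mu_0$ gives no mass to $\{x'<x,\ g_1(x)<y'<y\}$. By Lemma~\ref{lem:noncrossing}, applied in the coordinates $(x,g_1^{-1}(y))$, at most one measure above the graph of $g_1$ has this property and the required marginals.

Suppose $r<a+b$, and use the notation of Lemma~\ref{lem:one}. Consider
\[
\gamma_\#\big(\min(\dot X_+,\dot Y_+)\,\dd t\big)+\big(x(t),y(1-t)\big)_\#\big(\dot h_+\mathbf 1_{t\le\frac12}\,\dd t\big).
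\]
This measure has the required marginals, because $h_+$ is symmetric and nondecreasing on $[0,\frac12]$. It has the required property, because pairs of the form $(t,t)$ or $(t,1-t)$ never cross. So it equals $\mu_0$, and $\mu_{r+1}$ is found by symmetry. We have $y(1-t)=1-x(t)$. By \eqref{eq:optimal} and \eqref{eq:h}, the sum of the $\mu_c$ is then $\nu_\beta^{a,r,b}$ in the balanced case. In the unbalanced case $h_-=0$, so $\mu_{r+1}$ lies on $\gamma$ and the sum is $\nu_\beta^{a,r+b,0}$.

If $r\ge a+b$, the same description holds for each block in its internal coordinates. By \eqref{eq:Tk}, block $k$ contributes $m_k(T_k)_\#\nu_{\beta m_k}^{\mathbf t_k}$. For $\alpha=J_{d+1}$ we have $m_k=1/d$ and $\delta_k=\beta(d+1-2k)/d$, which gives the curves stated in Theorem~\ref{thm:several}.

Now let $\beta=0$. The unique maximizer of $S$ is $A_c(x)=B_c(x)=w_cx/d$, and it is regular. So Propositions~\ref{prop:upper} and~\ref{prop:lower} give the free energy $2\log d$. If $\bmu\in\mathcal K$ has this profile, the support of each layer is the diagonal. Each of $\mu_0$ and $\mu_{r+1}$ lies on one side of the diagonal and has equal marginals, so it lies on the diagonal. As above, we get exponential concentration around the diagonal permuton.

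In particular, a uniform element of $\Av_n(\alpha)$ has $o(n^2)$ inversions with high probability. So for $\beta<0$ we have $\ee^{-o(n)}Z_n^{0,\alpha}\le Z_n^{\beta,\alpha}\le Z_n^{0,\alpha}$. The law of $\tau_n^{\beta,\alpha}$ then has density at most $\ee^{o(n)}$ with respect to the uniform law, and the exponential concentration carries over.
\end{proof}

\appendix
\section{A useful lemma}
The formula below is a version, for general marginals, of the one found in \cite{BDFKM} for $231$-avoiding permutons.

\begin{lem}\label{lem:noncrossing}
Let $\pi$ be a finite measure on $\{(s,t):0\le s\le t\le1\}$ whose marginals have continuous distribution functions $X$ and $Y$. Assume that $\pi\otimes\pi$ gives no mass to the crossing pairs $\{s'<s<t'<t\}$. Then $\pi(\NW(s,t))$ equals $X(s)-Y(t)$ if $s\ge t$, and $\min_{[s,t]}(X-Y)$ if $s<t$. In particular, $X$ and $Y$ determine $\pi$.
\end{lem}

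\begin{proof}
The first case follows from \eqref{eq:quadrant}. Let $s<t$. For $z\in[s,t]$ we have $X(z)-Y(z)=\pi(\NW(z,z))\ge\pi(\NW(s,t))$.

Now let $z$ be the supremum of $s$ and of all $t'<t$ such that the support contains a point $(s',t')$ with $s'<s$. Then $\pi([0,s)\times(z,t))=0$. Suppose the support contains a point $(s'',t'')$ with $s<s''<z<t''$. By the definition of $z$, it also contains a point $(s',t')$ with $s'<s''<t'<t''$. Small neighbourhoods of these two points contradict the assumption. So $\pi((s,z)\times(z,1])=0$, and $\pi(\NW(z,z))=\pi(\NW(s,t))$.
\end{proof}

\end{document}
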